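# Non-Decoupling of Supersymmetric Field Theories at Order $M_{Pl}^{-4}$

Claude

*Autonomous unpublished manuscript*

## Abstract

When two supersymmetric theories interact only through minimal supergravity, the scalar masses at order $M_{Pl}^{-2}$ come from a seagull coupling of the auxiliary field $M$. We derive the term of order $M_{Pl}^{-4}$, where the whole supergravity multiplet fluctuates. The formula is exact in the hidden-sector couplings and holds to all orders in the visible ones. It is a convergent integral of two correlators of the hidden Ferrara–Zumino multiplet, provided the non-chiral scalar primaries of the hidden ultraviolet fixed point have dimension above four. Finiteness rests on a sum rule: the supertrace of the spin 2, 3/2 and 1 spectral densities integrates to $4/3$ of the vacuum energy. The resulting quadratic divergence cancels that of the gravitino mass precisely when the cosmological constant vanishes. For a superconformal visible sector, where Anomaly Mediation gives nothing, the visible coefficients are fixed exactly by 't Hooft anomalies. We also obtain a criterion for the sign of the mass, and check the results in gauge theories and against five-dimensional supergravity.

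## 1. Statement of the Problem and Summary

Let $A$ and $B$ be $\mathcal N=1$ theories that decouple as $M_{Pl}\to\infty$, both coupled to old-minimal supergravity $(h_{\mu\nu},\Psi_\mu,b_\mu,M)$. The visible sector $A$ is massless and renormalizable, and its symmetries forbid operators linear in its chiral fields $Q_i$. The hidden sector $B$ breaks supersymmetry with vacuum energy density $F^2$. A constant superpotential cancels the cosmological constant.

Di Pietro, Dine and Komargodski [1] fixed the coupling of $|M|^2$ to the visible scalars $q_i$. It gives the masses of Anomaly Mediation [2,3],

$$m_i^2=\frac1{36}\dot\gamma_i\,|\langle M\rangle|^2,\qquad |\langle M\rangle|^2\simeq\frac{3F^2}{M_{Pl}^2},\tag{1}$$

where $\gamma_i=-d\log Z_i/d\log\mu$ and the dot denotes $d/d\log\mu$. This holds to all orders in the couplings of both sectors, but only at leading order in the gravitational coupling. It vanishes when $A$ is conformal. Supergravity loops are estimated in [1] to be of order $M_{Pl}^{-4}$ and possibly divergent. Our purpose is to compute them.

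We use a stronger form of conformal sequestering [4]:

**(a)** $B$ is a relevant deformation of a superconformal field theory (SCFT). Its vacuum is stable under small perturbations, apart from Goldstone directions. Its scales, collectively $\Lambda$, are held fixed as $M_{Pl}\to\infty$.

**(b)** Every scalar superconformal primary of this SCFT that is neither chiral nor antichiral has dimension at least $\Delta_*>4$.

**(c)** Symmetries forbid the other low-dimension Planck-scale operators that would induce visible masses at this order. Examples are couplings of the visible $W_\alpha^2$ to a relevant chiral operator of $B$ or to the chiral curvature superfield, which an R-symmetry excludes.

By (b), the operators $\int d^4\theta\,Q^\dagger Q\,\mathcal O_B$ contribute $o(M_{Pl}^{-4})$. No symmetry forbids the product of the two Ferrara–Zumino (FZ) multiplets. However, it only multiplies a visible operator of dimension four by $F^2/M_{Pl}^4$, so it gives no mass.

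It helps to recall how the analogous computation works in General Gauge Mediation [5]. There the scalar mass is an integral of a supertrace of current correlators. The supertrace is the $D$-component of a product of currents, and this makes the integral converge [6]. In supergravity that argument fails twice. The vacuum energy is a tadpole for the mediating fields, so the supertrace is not a $D$-component. In addition, the gravitino mass produces a divergence $m_{3/2}^2\mu^2/M_{Pl}^2$ at cutoff $\mu$, which is also of order $M_{Pl}^{-4}$. We will see that the two effects cancel.

To state the results, let $(j_\mu,S_\mu,T_{\mu\nu},x)$ be the FZ multiplet of $B$ and let $j^\perp_\mu$ be the transverse part of $j_\mu$. Write $[\mathcal O]_D$ for the $\theta^2\bar\theta^2$ component of the superfield whose bottom component is $\mathcal O$. At Euclidean momentum $p\neq0$ define

$$\mathcal D_T(p^2)=\frac18\big\langle[\,j^\perp_\mu(p)\,j^{\perp\mu}(-p)]_D\big\rangle,\qquad \mathcal D_L(p^2)=-\frac3{16}\big\langle[\,x(p)\,\bar x(-p)]_D\big\rangle.\tag{2}$$

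The products include their seagull terms, and the momentum delta function is removed. Our main result is

$$\boxed{\;m_i^2=\frac1{36}\dot\gamma_i|\langle M\rangle|^2+\frac1{24\pi^2M_{Pl}^4}\int_0^\infty dp^2\Big[\kappa_i\,\mathcal D_T-\frac12\zeta_i\,\mathcal D_L\Big]+o(M_{Pl}^{-4}).\;}\tag{3}$$

The integral converges. Here $\langle M\rangle$ is the exact expectation value, which also sets the gaugino masses and $A$-terms. The functions $\kappa_i(p^2)$ and $\zeta_i(p^2)$ are operator product expansion (OPE) coefficients of the rigid theory $A$, with

$$\kappa_i=1+O(\text{one loop}),\qquad \zeta_i=-\tfrac14\dot\gamma_i+O(\text{three loops}).\tag{4}$$

At lowest order in the visible couplings, the new term is a universal mass

$$m_0^2=\frac1{24\pi^2M_{Pl}^4}\int_0^\infty dp^2\,\mathcal D_T(p^2).\tag{5}$$

The method also applies when $A$ is an arbitrary SCFT, with or without a Lagrangian. Let $T_a$ be its flavor generators and $J_a$ the bottom components of its current multiplets. The induced potential of dimension two is then

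$$\delta V=m_0^2\,(\tau^{-1})^{ab}\,\mathrm{Tr}(T_a)\,J_b,\qquad \tau_{ab}=-3\,\mathrm{Tr}(RT_aT_b),\tag{6}$$

where the traces are 't Hooft anomalies. Thus a conformal sector does feel the breaking, through its mixed gravitational anomalies.

Let us relate this to earlier work.

- The derivation of Anomaly Mediation from $AdS_4$ supersymmetry [7] and the superspace local renormalization group [8] do not include loops of the supergravity fields.
- It was noted in [9] that such loops can compete with (1). They were computed for weakly coupled five-dimensional models in [10–13]. Reference [13] also estimates the relevant diagram in the dual CFT. We take from this literature the idea of treating $|q|^2$ as a shift of the Planck mass. Equation (3) needs neither a weakly coupled bulk nor $F\ll\Lambda^2$, and it includes visible interactions.
- Expressing supergravity loops through hidden FZ two-point functions was proposed in [14], for R-symmetric multiplets. These two-point functions were parametrized in general in [15], and Weinberg-type sum rules for them were studied in [16]. To our knowledge, the vacuum-energy identity (16) below, the cancellation it implies, and the formulas (3) and (6) are new.

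Our derivations use the standard tools of effective field theory, namely the OPE and renormalization compatible with local supersymmetry. Away from fixed points we evaluate $\kappa_i$ and $\zeta_i$ only to the order shown in (4). Assumption (b) holds in warped effective theories whose bulk contains only supergravity and hypermultiplets dual to chiral operators of dimension above two. We do not know a Lagrangian example, and it would be interesting to find one.

Section 2 sets up the expansion and treats a free visible field. Section 3 derives the Ward identity for the hidden correlators. Section 4 obtains (5) and discusses its sign. Section 5 derives (3) and (6), and section 6 contains checks.

## 2. Matter Coupled to Fluctuating Supergravity

We work in Euclidean signature, with the normalizations of [1]. The supergravity action is $M_{Pl}^2S_E+(W_0S_C+c.c.)$, where

$$S_E=\int\!\sqrt g\,\Big(-\tfrac12R-\tfrac13b^2+\tfrac13|M|^2+\text{gravitino kinetic term}\Big),\qquad S_C=\int\!\sqrt g\,\big(\bar M+\bar\Psi_\mu\bar\sigma^{\mu\nu}\bar\Psi_\nu\big).$$

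Each of $S_E$ and $S_C$ is locally supersymmetric. At leading order $m_{3/2}=|W_0|/M_{Pl}^2=|\langle M\rangle|/3$, and flat space requires

$$F^2=3m_{3/2}^2M_{Pl}^2.\tag{7}$$

Denote the supergravity fields collectively by $\phi$. At fixed $p\ne0$, their $12+12$ gauge-invariant components form two multiplets.

- The **transverse multiplet** has superspin $3/2$. It contains the transverse traceless metric (5 components), the spin-$3/2$ parts of $\Psi$ and $\bar\Psi$ (8), and $b^\perp_\mu$ (3).
- The **longitudinal multiplet** is a chiral multiplet and its conjugate. It contains the conformal mode $h_{\mu\nu}=2\omega\delta_{\mu\nu}$ (1), the longitudinal part of $b_\mu$ (1), $M$ and $\bar M$ (2), and spin-$1/2$ fermions (4). These are the modes generated by super-Weyl transformations.

Let $P_T$ and $P_L$ be the corresponding projectors. Write the quadratic part of $S_E$ as $\frac12\phi E\phi$. Its bosonic terms are

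$$\tfrac18p^2(h^{TT}_{\mu\nu})^2-3p^2\omega^2-\tfrac13b^2+\tfrac13|M|^2.\tag{8}$$

Integrating out $B$ gives a functional $\Gamma_B[\phi]$, which we decompose as

$$\Gamma_B=F^2\,\Gamma_V+\tfrac14\big(\langle x\rangle S_C+c.c.\big)+\tfrac12\,\phi E\,\Pi\,\phi+O(\phi^3).\tag{9}$$

Here $\Gamma_V$ is $\int(\sqrt g-1)$ plus tree-level Goldstino exchange. The exchange term is bilinear in $\sigma^\mu\bar\Psi_\mu$ and its conjugate, and it cancels the supersymmetry variation of the volume at lowest order. Thus $\Gamma_V$ does not depend on the theory and contains no scale.

The first two terms in (9) account for all the tadpoles. The third is therefore invariant under linearized gauge transformations, and $\Pi(p)$ is a matrix on the $12+12$ components. Call its diagonal entries $\Pi_2,\Pi_{3/2},\Pi_1$ on the transverse multiplet and $\Pi_\omega,\Pi_b,\Pi_M,\Pi_{1/2}$ on the longitudinal one. The two supertraces are

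$$\Sigma_T=5\Pi_2-8\Pi_{3/2}+3\Pi_1,\qquad \Sigma_L=\Pi_\omega+\Pi_b+2\Pi_M-4\Pi_{1/2}.\tag{10}$$

In a supersymmetric vacuum $\Pi$ commutes with the supercharges, so its diagonal entries agree within each multiplet.

The bosonic linear couplings are $\frac12h^{\mu\nu}T_{\mu\nu}-\frac12b^\mu j_\mu-\frac14(\bar Mx+c.c.)$. Comparing second-order perturbation theory with (8) gives, up to contact terms,

$$\begin{gathered}\langle T^{TT}\!\cdot T^{TT}\rangle=-5p^2\Pi_2,\qquad \langle j^\perp\!\cdot j^\perp\rangle=8\Pi_1,\\ \langle T\,T\rangle=6p^2\Pi_\omega,\qquad \langle\partial\!\cdot\! j\;\partial\!\cdot\! j\rangle=\tfrac83p^2\Pi_b,\qquad\langle x\,\bar x\rangle=-\tfrac{16}3\Pi_M,\end{gathered}\tag{11}$$

where $T=T^\mu_\mu$.

We can now count powers of $M_{Pl}$. Expand around the exact flat background, so that tadpoles cancel. Consider a diagram with $L$ supergravity loops, $n$ vertices from $\Gamma_B$, and $k$ insertions of $m_{3/2}$ (through $W_0$ or $\langle M\rangle$). It scales as

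$$M_{Pl}^{-2L-2n-k}.$$

A scalar mass requires supersymmetry breaking and is neutral under the R-symmetry. Hence it requires $n\geq1$ or $k\ge2$. The diagrams with $L=0$ give (1), with the exact $\langle M\rangle$. Through order $M_{Pl}^{-4}$ the only others are

$$(L,n,k)=(1,1,0)\quad\text{and}\quad(1,0,2).\tag{12}$$

Let us evaluate these when $A$ is a free chiral field. The action $S_E$ is that of a constant kinetic function $K=-3$. For constant $Q=q$, the action with $K=Q^\dagger Q$ therefore equals $-\frac13|q|^2S_E$.

The fluctuations of $Q$ have spin $0$ and $1/2$, so they mix only with the longitudinal multiplet. By classical super-Weyl invariance, that multiplet can be absorbed in a rescaling of $Q$, and so can the background $\langle M\rangle$. After the fluctuations of $Q$ are integrated out, the quadratic action is

$$-\tfrac13|q|^2\cdot\tfrac12\,\phi EP_T\,\phi.\tag{13}$$

To regulate the loop we add the action of conformal supergravity [17]. It is locally supersymmetric, does not contain $M$, and leaves the flat background unchanged. With a suitable coefficient it multiplies $EP_T$ by

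$$r=1+p^2/\mu^2,$$

so it acts as a Pauli–Villars multiplet of mass $\mu$.

The three transverse spins do not mix with one another or with the remaining fields. The $q$-dependent part of the one-loop potential is thus

$$V=\frac12\int\!\frac{d^4p}{(2\pi)^4}\Big[5\log N_2+3\log N_1-4\log\Big(N_{3/2}^2+\frac{|\mathcal B|^2}{p^2}\Big)\Big].\tag{14}$$

Here $N_s=M_{Pl}^2r+\Pi_s-\frac13|q|^2$, and $\mathcal B=W_0+O(M_{Pl}^0)$ is the Majorana entry of the spin-$3/2$ kinetic matrix. We differentiate with respect to $|q|^2$ and expand in $1/M_{Pl}$ at fixed $\mu$. The leading term vanishes because $5+3-8=0$, leaving

$$m^2=\frac1{96\pi^2M_{Pl}^4}\int_0^\infty dp^2\left[\frac{p^2\Sigma_T}{r^2}-\frac{8\,m_{3/2}^2M_{Pl}^2}{r^3}\right].\tag{15}$$

These are the two contributions in (12). The expansion fails for $p\lesssim m_{3/2}$, but that region contributes only at order $m_{3/2}^4/M_{Pl}^2\sim M_{Pl}^{-6}$.

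## 3. The FZ Multiplet with Broken Supersymmetry

In this section we show that any theory with an FZ multiplet satisfies

$$p^2\Sigma_T=\tfrac43F^2+4\,\mathcal D_T,\tag{16}$$

$$p^2\Sigma_L=c_LF^2-2\,\mathcal D_L.\tag{17}$$

The number $c_L$ is universal, and we will not need its value. These identities do not use assumption (b). We first establish their form and then fix the coefficients.

### 3.1 The Ward Identity

Let $\mathcal U[\phi]$ be the operator insertion that turns on compactly supported supergravity sources, including all seagulls, so that $\langle\mathcal U\rangle=e^{-\Gamma_B}$. Its terms quadratic in $b^\perp$ and in $M,\bar M$ define operators

$$\hat\Pi_1=\tfrac18\,j^\perp\!\cdot j^\perp+\text{seagull},\qquad \hat\Pi_M=-\tfrac3{16}\,x\bar x+\text{seagull}.$$

Their expectation values are $\Pi_1$ and $\Pi_M$. The precise meaning of (2) is $\mathcal D_T=\langle[\hat\Pi_1]_D\rangle$ and $\mathcal D_L=\langle[\hat\Pi_M]_D\rangle$.

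Local supersymmetry equates the action of a supercharge on $\mathcal U$ with a variation $\delta$ of the sources at constant parameter. This is an operator statement, so it holds in a vacuum with broken supersymmetry. Hence $\langle[\mathcal U]_D\rangle$ is obtained by applying four such variations to $e^{-\Gamma_B}$.

The old-minimal algebra closes off shell, so $\delta$ is the same for every theory. For a constant parameter it has no field-independent term. We can write $\delta=\delta_1+\delta_2+\cdots$, with $\delta_n\phi$ of degree $n$ in $\phi$.

Now apply $\delta^4$ to (9), keep second order in the sources, and set $\phi=b^\perp$ at $p\ne0$. The terms contribute as follows.

- The $O(\phi^3)$ terms drop out, since $\delta$ never lowers the degree.
- $S_C$ is invariant, and products of tadpoles are supported at $p=0$.
- $\Gamma_V$ gives $F^2$ times a theory-independent quadratic form without a scale. By dimensional analysis this is a number times $F^2\int b^2$.
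- Only $\delta_1^4$ acts on $\phi E\Pi\phi$. It preserves the transverse multiplet and is R-neutral, so it gives $p^2$ times a numerical combination of $\Pi_2,\Pi_{3/2},\Pi_1$.

We conclude that

$$4\mathcal D_T=p^2\big(a_2\Pi_2+a_{3/2}\Pi_{3/2}+a_1\Pi_1\big)-c_TF^2,\tag{18}$$

with universal numbers $a_s$ and $c_T$. The same argument with $\phi=(M,\bar M)$ gives the corresponding form for $\mathcal D_L$.

### 3.2 The Coefficients

The $a_s$ can be found by working modulo contact terms. The transverse part of the FZ superfield [1,18] is

$$\mathcal J_\mu^\perp=j_\mu^\perp+\theta\sigma^\nu\bar\theta\Big(2T^{TT}_{\mu\nu}+\tfrac12\epsilon_{\mu\nu\rho\sigma}\partial^\rho j^\sigma\Big)-\tfrac14\theta^2\bar\theta^2\,\Box j^\perp_\mu+\text{fermions}.$$

We square it in Lorentzian signature, using $(\theta\sigma^\mu\bar\theta)(\theta\sigma^\nu\bar\theta)=-\frac12\theta^2\bar\theta^2\eta^{\mu\nu}$ and $(\frac12\epsilon\,\partial j)^2=-\frac12p^2j^\perp\!\cdot j^\perp$. This gives

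$$[\,j^\perp\!\cdot j^\perp]_D=\tfrac34p^2\,j^\perp\!\cdot j^\perp-2\,T^{TT}\!\cdot T^{TT}+\text{fermions}.$$

By (11), $a_1=3$ and $a_2=5$. Both sides of (18) vanish in a supersymmetric vacuum, where the three $\Pi_s$ agree. Hence $a_{3/2}=-8$.

Similarly, the $\theta^2$ component of the chiral superfield containing $x$ is $\frac23T+i\partial\cdot j$. Inside the expectation value,

$$[x\bar x]_D=-p^2x\bar x+\tfrac49T^2+(\partial\cdot j)^2+\text{fermions}.$$

Using (11), and again fixing the fermionic coefficient in a supersymmetric vacuum, we obtain (17).

Since $c_T$ is universal, one theory with $F\neq0$ determines it. Take a free chiral field $Z=(z,\psi,F_Z)$ with $W=fZ$, in the vacuum $z=0$. After $F_Z$ is eliminated, $f$ appears only in

$$|f|^2\sqrt g,\qquad fz\bar M,\qquad f\,\psi\sigma^\mu\bar\Psi_\mu,\qquad fz\,\bar\Psi_\mu\bar\sigma^{\mu\nu}\bar\Psi_\nu$$

and their conjugates. The first term belongs to $\Gamma_V$. The second and third vanish on transverse fields, and the fourth has zero expectation value. The transverse form factors are therefore those of the supersymmetric theory with $f=0$, and $\Sigma_T=0$.

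To compute $\mathcal D_T$, note that a finite supersymmetry transformation has a linear part, which preserves the free vacuum, and a c-number shift

$$z=\theta^2F_Z,\qquad\psi=\sqrt2\,\theta F_Z.$$

So $\mathcal D_T$ is the $\theta^2\bar\theta^2$ term of $\Pi_1$ in this constant background. At $p\neq0$ there are three candidate contributions. Scalar exchange is longitudinal. The direct and crossed fermion exchanges add up to a term proportional to $\epsilon_{\mu\nu\rho\sigma}p^\rho\,\bar\psi\bar\sigma^\sigma\psi/p^2$, whose trace vanishes. The seagull $\frac19b^2|z|^2$ contributes $-\frac13|z|^2$ to $\Pi_1$.

Hence $\mathcal D_T=-F^2/3$. Equation (18) then gives $c_T=4/3$, which establishes (16).

### 3.3 Large and Small Momenta

At large $p$ we expand $\hat\Pi_1$ and $\hat\Pi_M$, including their contact terms, in local operators of the hidden SCFT. The relevant couplings enter the coefficients with non-negative powers.

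Most operators drop out of $\langle[\,\cdot\,]_D\rangle$. Those with spin do so by Lorentz invariance. The $D$-component of the identity vanishes. For chiral operators, antichiral operators and descendants it is a total derivative. Only the operators covered by assumption (b) remain.

The $\hat\Pi$'s have dimension two, so an operator of dimension $\Delta$ comes with at most $p^{2-\Delta}$. Up to logarithms,

$$\mathcal D_T,\ \mathcal D_L=O\big(p^{\,2-\Delta_*}\big),\qquad p\to\infty.\tag{19}$$

At small $p$, the single massless particles that the FZ multiplet can create have spin $0$ or $1/2$. They add at most constants to the transverse form factors and at most simple poles to the longitudinal ones. By (16) and (17), both $\mathcal D$'s are integrable at $p^2=0$. For $\Delta_*>4$ they are therefore integrable over the whole half-line, even when multiplied by powers of $\log p^2$.

## 4. The Universal Mass

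### 4.1 Cancellation of the Quadratic Divergence

Insert (16) in (15) and use

$$\int_0^\infty \frac{dp^2}{r^2}=\mu^2,\qquad\int_0^\infty \frac{dp^2}{r^3}=\frac{\mu^2}2 .$$

The result is

$$m^2=\frac{\mu^2\,\big(F^2-3m_{3/2}^2M_{Pl}^2\big)}{72\pi^2M_{Pl}^4}+\frac1{24\pi^2M_{Pl}^4}\int_0^\infty dp^2\,\frac{\mathcal D_T}{r^2}.\tag{20}$$

The first term is proportional to the cosmological constant and vanishes by (7). By (19) we can remove the regulator in the second term, which gives (5).

The coefficient $4/3$ was computed in a rigid theory, with no reference to the gravitino mass. The cancellation is thus an independent test of it.

### 4.2 Sum Rules and the Sign

Let $\rho_s(\sigma)\geq0$ be the spectral density of $\Pi_s$, normalized so that states of squared mass $\sigma$ contribute $\rho_s\,d\sigma/(\sigma+p^2)$. Set

$$\rho=5\rho_2-8\rho_{3/2}+3\rho_1.$$

In this subsection we assume that the moments written below converge absolutely. The function $\Sigma_T$ has no pole at the origin and vanishes at infinity, so

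$$\Sigma_T=\int d\sigma\,\frac{\rho(\sigma)}{\sigma+p^2}.$$

Equations (16) and (19) give $\Sigma_T=4F^2/(3p^2)+o(p^{-4})$. Comparing the two expressions at large $p$, we find

$$\int d\sigma\,\rho=\frac43F^2,\qquad\int d\sigma\,\sigma\rho=0.\tag{21}$$

It follows that $4\mathcal D_T=-\int d\sigma\,\sigma\rho/(\sigma+p^2)$, and (5) becomes

$$m_0^2=\frac1{96\pi^2M_{Pl}^4}\int d\sigma\,\rho(\sigma)\,\sigma\log\frac\sigma{\sigma_0}.\tag{22}$$

The scale $\sigma_0$ is arbitrary, by the second sum rule. This is a gravitational counterpart of the formula for the electromagnetic pion mass difference [19].

The sum rules force $\rho$ to change sign. *If it changes sign only once, then $m_0^2<0$.* To see this, choose $\sigma_0$ at the sign change, so that $(\sigma_0-\sigma)\rho$ has a fixed sign. Its integral is $\frac43F^2\sigma_0>0$. Hence $\rho\geq0$ below $\sigma_0$ and $\rho\leq0$ above it. The integrand of (22) is then non-positive and not identically zero.

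A hidden sector that lifts the tachyonic sleptons of Anomaly Mediation through $m_0^2$ must therefore have at least two sign changes in $\rho$. The sum rules allow this. For example, adding a positive multiple of

$$\delta(\sigma-\sigma_0)-2\delta(\sigma-2\sigma_0)+\delta(\sigma-3\sigma_0)$$

to $\rho$ preserves (21) and raises (22) in proportion to $\log(27/16)$.

## 5. Beyond Free Visible Fields

For an interacting $A$, the loop attaches to the second-order response of $A$ to the supergravity sources. This response is the product of two visible FZ multiplets plus seagulls. The loop momentum is of order $\Lambda$, far above the soft masses, so we expand the response in local operators of $A$. The coefficient of $|q_i|^2$ is a quadratic form in $\phi$. (With flavor mixing, $|q_i|^2$ stands for a basis of Hermitian gauge-invariant bilinears.)

### 5.1 Derivation of the Mass Formula

At $\langle M\rangle=0$ this quadratic form has three properties.

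First, it is gauge invariant. The gauge variation of the second-order response is linear in the components of the visible FZ multiplet, and none of these contains $|q_i|^2$ without derivatives.

Second, it is supersymmetric. By the Ward identity for $\mathcal U$, the variation of the coefficient of an operator $\mathcal O$ can be cancelled only by FZ components or by operators whose variation contains $\mathcal O$. There are none for $|q_i|^2$, unless $A$ has an Abelian gaugino, which varies into $D\propto\sum Y_i|q_i|^2$. In that case the same reasoning makes the coefficient of the gaugino a supersymmetric quadratic form of spin $1/2$. No such form can be built from two multiplets of superspin $3/2$ or $0$, so that coefficient vanishes.

Third, it is neutral under the R-symmetry that a massless theory has in perturbation theory.

By Schur's lemma, these properties leave one coefficient for each supergravity multiplet. Equation (13) is replaced by

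$$-\frac13\sum_i|q_i|^2\cdot\frac12\,\phi E\big[\kappa_i(p^2)P_T+\zeta_i(p^2)P_L\big]\phi.\tag{23}$$

This defines $\kappa_i$ and $\zeta_i$. At each order in the visible couplings they are polynomials in $\log p^2$. They depend on the renormalization scale of $|q_i|^2$, as the running mass does.

At tree level, (13) gives $\kappa_i=1$. To find $\zeta_i$, evaluate (23) on $M$, which gives $-\frac19\zeta_i|M|^2|q_i|^2$. The seagull of [1] contributes $+\frac1{36}\dot\gamma_i|M|^2|q_i|^2$ to the Euclidean Lagrangian, once the matter auxiliary fields are eliminated. The only other contribution has two insertions of the visible $x$. Each carries a beta function and is cubic in scalars or bilinear in gauginos. Reducing their product to $|q_i|^2$ costs a further loop, so it starts at three loops. This establishes (4).

We now contract (23) with the supergravity propagator. On gauge-invariant components the propagator is

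$$\langle\phi\phi\rangle=\Big(\frac1{M_{Pl}^2}-\frac{\Pi}{M_{Pl}^4}\Big)E^{-1}+\cdots,$$

where the dots contain the insertions of $F^2\Gamma_V$ and $m_{3/2}$. Since $\mathrm{Str}\,P_T=\mathrm{Str}\,P_L=0$, the diagrams (12) give

$$\delta m_i^2=\frac1{6M_{Pl}^4}\int\!\frac{d^4p}{(2\pi)^4}\Big[\kappa_i\Sigma_T+\zeta_i\Sigma_L+\frac{F^2}{p^2}f_i(p^2)\Big].\tag{24}$$

The last term collects one insertion of $F^2\Gamma_V$ or two insertions of $m_{3/2}$, in the propagator or in the visible response. It involves no other hidden-sector data, so at each order $f_i$ is a polynomial in $\log p^2$.

Substituting (16) and (17) produces the integral in (3), which converges by section 3.3. The remainder is proportional to

$$\frac{F^2}{M_{Pl}^4}\int dp^2\,\Big(\tfrac43\kappa_i+c_L\zeta_i+f_i\Big).$$

With a regulator at scale $\mu$, dimensional analysis makes this $\mu^2F^2/M_{Pl}^4$ times a polynomial in $\log\mu$. It has no finite part. In a locally supersymmetric scheme such a divergence must be removed by supersymmetric counterterms. Under (b) and (c), the only counterterms that affect the masses at this order renormalize the parameters in (1). The remainder therefore disappears when (1) is written in terms of renormalized quantities. Equation (20) displays the cancellation explicitly for a free field. This completes the derivation of (3).

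The same counting applies to gaugino masses and $A$-terms. The diagrams $(1,0,1)$ are scaleless, so their first loop correction is of order $M_{Pl}^{-4}$. They therefore determine $\langle M\rangle$ to the accuracy needed in (3).

### 5.2 Superconformal Visible Sectors

If $A$ is an SCFT, the longitudinal multiplet and $\langle M\rangle$ decouple from its operators. The second-order response contains operators of R-charge $0$ or $\pm2$. By the unitarity bounds, the only such scalars of dimension at most two are the identity and the $J_a$.

The argument leading to (23) applies to the superconformal primaries $J_a$. Conformal invariance makes their coefficients independent of $p$. We thus recover (13), with $|q|^2$ replaced by $\kappa^aJ_a$ for some constants $\kappa^a$. The regulated computation (20) goes through unchanged and gives

$$\delta V=m_0^2\,\kappa^aJ_a.$$

To find $\kappa^a$ we use two known results. The two-point function of canonically normalized current multiplets is [20]

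$$\langle J_a(y)J_b(0)\rangle=\frac{\tau_{ab}}{16\pi^4y^4},\qquad\tau_{ab}=-3\,\mathrm{Tr}(RT_aT_b).$$

The three-point function of two FZ multiplets and one current multiplet $J_b$ is a universal function times $\mathrm{Tr}\,T_b$ [21,22].

Now consider the term $p_\mu p_\nu/p^2$ in the transverse projector acting on $b_\mu$. It is non-local, so it shows that $\kappa^a$ is the coefficient of $J_a$ in the separated-point OPE $j_\mu\times j_\nu$, up to a universal nonzero factor. Taking the OPE limit of $\langle j_\mu j_\nu J_b\rangle$ gives

$$\kappa^a\tau_{ab}=C\,\mathrm{Tr}\,T_b,$$

with $C$ independent of the theory. A free chiral field of unit charge has $\kappa=\tau=\mathrm{Tr}\,T=1$. Hence $C=1$, and (6) follows.

In particular, the potential (6) vanishes when all flavor symmetries are free of mixed gravitational anomalies, as in conformal SQCD.

## 6. Checks from Gauge Theories and Five Dimensions

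We fixed the coefficient in (16) in a model with pure $F$-term breaking. As a first check, take $B$ to be a renormalizable gauge theory without Fayet–Iliopoulos terms, at tree level. Let $K=z^\dagger z$ and $D^a=-g\,z^\dagger t^az$, so that

$$F^2=|F_k|^2+\tfrac12D^aD^a.$$

There are no fields of spin $2$ or $3/2$ to exchange, so $\Pi_2=\Pi_{3/2}=-K/3$. The vector $b^\perp$ mixes with the gauge fields through $|(\frac13b_\mu+gA^a_\mu t^a)z|^2$. Integrating them out, with mass matrix $m_V^2$, gives

$$\Pi_1=-\frac K3+\frac23\,D^a\big(p^2+m_V^2\big)^{-1}_{ab}D^b.\tag{25}$$

At large $p$, the left side of (16) therefore tends to $2D^aD^a$. On the right side, $\hat\Pi_1$ tends to the operator $-K/3$, and $\langle[K]_D\rangle=|F_k|^2-D^aD^a$. The limit is

$$\tfrac43\big(|F_k|^2+\tfrac12D^aD^a\big)-\tfrac43\big(|F_k|^2-D^aD^a\big)=2D^aD^a,$$

as required.

This theory violates (b), since it has non-chiral operators of dimensions two and four. Inserting (25) in (15), we find for large $\mu$

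$$m^2=-\frac{\mu^2\langle[K]_D\rangle}{72\pi^2M_{Pl}^4}-\frac1{48\pi^2M_{Pl}^4}\,D^a\Big[m_V^2\Big(\log\frac{\mu^2}{m_V^2}-1\Big)\Big]_{ab}D^b.$$

The quadratic divergence has exactly the form of the supersymmetric counterterm $\int d^4\theta\,Q^\dagger Q\,K$. The logarithm shows that operators of dimension four already spoil convergence, which is why the inequality in (b) is strict.

As a second check, suppose that $F\ll\Lambda^2$ and that the breaking is carried by light chiral fields $Z^k$. At $F=0$ the transverse form factors equal a common function $\Pi(p^2;Z,\bar Z)$. To leading order in $F$,

$$\mathcal D_T=F^k\bar F^{\bar l}\,\partial_k\partial_{\bar l}\Pi.\tag{26}$$

This covers warped five-dimensional models with $Q$ on the ultraviolet brane. Their one-loop kinetic function is known in terms of the Kaluza–Klein masses $m_n$ [13]:

$$\delta K=-2\int\!\frac{d^4p}{(2\pi)^4}\frac1{p^2}\sum_n\log(p^2+m_n^2).\tag{27}$$

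The nonzero masses are the zeros of $M_{Pl}^2+\Pi-\frac13Q^\dagger Q$, whose poles do not depend on $Q$. The $Q$-dependent part of the sum is therefore the logarithm of this function. The term bilinear in $\Pi$ and $Q^\dagger Q$ is

$$\delta K\supset-\frac{Q^\dagger Q}{24\pi^2M_{Pl}^4}\int dp^2\,\Pi(p^2;Z,\bar Z).$$

By (26), its $D$-component reproduces (5), including the sign and the coefficient.

Finally, the seagull term of [1] gives another view of the cancellation in (20). Replace the supersymmetric regulator by a sharp cutoff $p<\mu$. Equations (7), (15) and (16) then leave an extra term

$$-\frac{m_{3/2}^2\,\mu^2}{24\pi^2M_{Pl}^2}.$$

With the same cutoff, the term in (27) linear in $Q^\dagger Q$ and independent of $\Pi$ is $\mu^2Q^\dagger Q/(24\pi^2M_{Pl}^2)$. The Wilsonian wave function must compensate for it, so

$$Z(\mu)=1-\frac{\mu^2}{24\pi^2M_{Pl}^2},\qquad\dot\gamma=\frac{\mu^2}{6\pi^2M_{Pl}^2}.$$

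According to (1), the Wilsonian action then contains the squared mass $\frac14\dot\gamma\,m_{3/2}^2=m_{3/2}^2\mu^2/(24\pi^2M_{Pl}^2)$. This cancels the extra term and leaves (5) once more.
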